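\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cut}{\textsf{cut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
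\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Z}{\textup{Z}}
\newcommand{\Cen}{\textup{C}}
\newcommand{\N}{\textup{N}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Composition factors and trivial central units]{Composition factors of groups whose integral group rings have trivial central units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 20C15, 20C20, 20D05}
\keywords{integral group ring, central units, inverse semi-rational, composition factors, prime spectrum, eigenvalue property}

\begin{abstract}
A finite group $G$ is a \cut\ group if $\pm\Z(G)$ is the whole group of central units of $\mathbb{Z}G$. B\"achle proved that the order of a solvable \cut\ group has no prime divisor larger than $7$. We remove the solvability hypothesis: every abelian composition factor of a \cut\ group has order $2$, $3$, $5$ or $7$. All four orders occur. Together with Trefethen's work on the non-abelian case, this determines the composition factors of \cut\ groups.
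\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. The elements $\pm g$ with $g$ in the center $\Z(G)$ are central units of the integral group ring $\mathbb{Z}G$. J.~Ritter and S.~Sehgal \cite{RS} characterized the groups for which there are no others, see Proposition~\ref{RS}. The following name is due to G.K.~Bakshi, S.~Maheshwary and I.B.S.~Passi \cite{BMP}.

\begin{definition}
A finite group $G$ is a \emph{\cut\ group} if every central unit of $\mathbb{Z}G$ lies in $\pm\Z(G)$.
\end{definition}

Write $\pi(G)$ for the set of prime divisors of $|G|$. For solvable \cut\ groups, D.~Chillag and S.~Dolfi \cite{CD} obtained $\pi(G)\subseteq\{2,3,5,7,13\}$. The prime $13$ was excluded in special cases by Maheshwary \cite{Mah} and for all solvable groups by A.~B\"achle \cite[Theorem~1.2]{Bac}.

Symmetric groups are \cut, so without solvability one has to ask for the composition factors instead. For the smaller class of rational groups the answer is known. W.~Feit and G.~Seitz \cite{FeSe} found the non-abelian composition factors, and J.G.~Thompson \cite{Tho} proved that the abelian ones have order at most $11$. Recently J.~Guo, Y.~Liu and H.~Xiong \cite{GLX} lowered this to $5$, which is R.~Gow's bound \cite{Gow} for solvable rational groups. For \cut\ groups, S.~Trefethen \cite{Tre} found the non-abelian composition factors, and A.~Moret\'o \cite{Mor} bounded the degree of the field generated by the character table in terms of the largest alternating composition factor. To our knowledge, no absolute bound on the abelian composition factors was known. We prove that the bound from the solvable case holds in general.

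\begin{theorem}\label{main}
Let $G$ be a \cut\ group. Then every abelian composition factor of $G$ has order $2$, $3$, $5$ or $7$.
\end{theorem}

The Frobenius groups $C_5\rtimes C_4$ and $C_7\rtimes C_3$ are \cut, so all four primes are needed. For solvable $G$ the statement is B\"achle's theorem. Our proof also gives the following result on linear actions.

\begin{theorem}\label{linear}
Let $H$ be a \cut\ group, $p\geq 11$ a prime and $V\neq 0$ a finite $\FF_pH$-module. Then there are $v\in V$ and $a\in\FF_p^\times$ such that $v$ and $av$ lie in different $H$-orbits.
\end{theorem}

As in \cite{Gow,FS,Tho,CD,Bac,GLX}, we pass to a module in which each vector is conjugate to its non-zero multiples. Counting eigenvectors and reducing to primitive modules are familiar techniques in this setting, cf.\ \cite{FS,Tho}. For rational groups the module is symplectic, a fact on which \cite{GLX} builds, whereas for \cut\ groups it need not be self-dual. We work instead with the complex monomial characters that come from the action on the lines of the module. The fields of values of their constituents remain under control when we pass to a block of imprimitivity, even if the characteristic divides the group order.

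Section~\ref{sect:psolv} treats $p$-solvable groups and does not use the classification of finite simple groups. Section~\ref{sect:imprim} contains the reduction to primitive modules, and both theorems are proved in Section~\ref{sect:prim}. These two sections depend on the classification and on published tables. The earlier bounds on abelian composition factors are not used.

We write $C_n$, $A_n$ and $S_n$ for cyclic, alternating and symmetric groups, $\phi$ for Euler's function, $\psi^H$ for an induced character and $[\ ,\ ]$ for the inner product of class functions. Modules are finite dimensional right modules, and $V^\#=V\setminus\{0\}$. For background see \cite{Hup,Isa}.

\section{Preliminaries}

\begin{proposition}[{\cite{RS}, see \cite[Proposition~2.2]{Bac}}]\label{RS}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is a \cut\ group.
\item For all $x\in G$, each generator of $\gen{x}$ is conjugate to $x$ or to $x^{-1}$.
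\item For all $\chi\in\Irr(G)$, the field of values $\QQ(\chi)$ is $\QQ$ or imaginary quadratic.
\end{enumerate}
\end{proposition}

In particular, if $G$ is \cut, then so are $G\times C_2$ and all quotients of $G$.

Let $\Gamma$ be the Galois group over $\QQ$ of the field $\QQ^{\mathrm{ab}}$ generated by all roots of unity. We say that an irreducible character $\chi$ is of \emph{\cut\ type} if $\QQ(\chi)$ is $\QQ$ or imaginary quadratic. Equivalently, $\chi^\sigma\in\{\chi,\bar\chi\}$ for all $\sigma\in\Gamma$. The values of such a character lie in the $\Gamma$-invariant $\QQ$-vector space
\[
\II=\{\alpha\in\QQ^{\mathrm{ab}} \colon \alpha+\bar\alpha\in\QQ \text{ and } \alpha^{\sigma^2}=\alpha \text{ for all }\sigma\in\Gamma\}.
\]

\emph{From now on $p\geq 11$ is a prime and $\lambda$ is a generator of $\FF_p^\times$.} We put
\[
(k,z)=\begin{cases}(4,\,2)&\text{if }p=11,\\ (\phi(p-1)/2,\,6)&\text{if }p\geq 13,\end{cases}
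\qquad\qquad c=p^{1-1/k}.
\]
Then $k=2$ for $p=13$, and $k\geq3$ otherwise. Hence
\[
c^2\geq p,\qquad c>3.6,\qquad\text{and}\qquad c>6\ \text{ if }p\neq13.
\]

Let $V$ be an $\FF_pH$-module and $v\in V^\#$. The stabilizer $\N_H(\gen v)$ of the line $\gen v$ acts on it by a homomorphism $\mu_v\colon \N_H(\gen v)\to\FF_p^\times$ with kernel $\Cen_H(v)$. The next notion is the $(p-1)$-eigenvalue property of E.~Farias e Soares \cite{FS}.

\begin{definition}
The group $H$ has the \emph{eigenvalue property} on $V$ if for each $v\in V$ there is $h\in H$ with $vh=\lambda v$, that is, if all $\mu_v$ are surjective.
\end{definition}

For a linear complex character $\nu$ of $\FF_p^\times$ we define the character
\[
\theta^V_\nu=\sum_{\gen v}(\nu\circ\mu_v)^H
\]
of $H$, where the sum runs over representatives of the $H$-orbits of lines in $V$. If $m_a(h)$ denotes the dimension of the eigenspace of $h\in H$ for $a\in\FF_p^\times$, then
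\begin{equation}\label{theta}
\theta^V_\nu(h)=\sum_{a\in\FF_p^\times}\nu(a)\,\frac{p^{m_a(h)}-1}{p-1}.
\end{equation}
Note that $(\theta_\nu^V)^\sigma=\theta_{\nu^\sigma}^V$. We call $\nu$ \emph{large} if it is not of \cut\ type, i.e.\ if its order is not $1$, $2$, $3$, $4$ or $6$. We call a simple group \emph{forbidden} if it is cyclic of order $p$ or of Lie type in characteristic $p$.

\begin{definition}
Let $H$ be a finite group, $K\unlhd H$ and $V\neq0$ an $\FF_pH$-module. Then $(H,K,V)$ is a \emph{\cut\ triple} if the following hold.
\begin{enumerate}[label=(T\arabic*)]
\item $K$ has the eigenvalue property on $V$, and some element of $K$ acts as $-1$.
\item For each large $\nu$, all irreducible constituents of the character $\theta^V_\nu$ of $H$ are of \cut\ type.
\item No composition factor of $K$ is forbidden.
\end{enumerate}
\end{definition}

Each condition is preserved if $H$ and $K$ are replaced by their images in $\GL(V)$. Our aim is to show that there are no \cut\ triples.

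\begin{lemma}\label{start}
Let $V\neq1$ be an elementary abelian normal $p$-subgroup of a \cut\ group $G$. Let $H=(G/V)\times C_2$ act on $V$, the first factor by conjugation and the second by inversion. Then $(H,H,V)$ satisfies \textup{(T1)} and \textup{(T2)}.
\end{lemma}

\begin{proof}
Write $V$ additively. For $v\in V$, the vector $\lambda v$ is $G$-conjugate to $v$ or $-v$, which gives (T1). As $H$ is \cut, (T2) holds.
\end{proof}

We call an $\FF_pH$-module \emph{balanced} if
\[
m_{a^{j^2}}(h)=m_a(h)\qquad\text{and}\qquad m_{a^j}(h)+m_{a^{-j}}(h)=m_a(h)+m_{a^{-1}}(h)
\]
for all $h\in H$, all $a\in\FF_p^\times$ and all $j$ coprime to $p-1$. This property passes to subgroups of $H$.

\begin{lemma}\label{balanced}
An $\FF_pH$-module $V$ is balanced in each of the following cases.
\begin{enumerate}
\item Condition \textup{(T2)} holds.
\item $p\nmid|H|$ and the Brauer character $\eta$ of $V$ has values in $\II$.
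\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $\theta_\nu=\theta_\nu^V$ has values in $\II$. For large $\nu$ this follows from (T2), and otherwise the values lie in $\QQ(\sqrt{-1})$ or $\QQ(\sqrt{-3})$. Thus $\theta_{\nu^{j^2}}=\theta_\nu$ and $\theta_{\nu^j}+\theta_{\nu^{-j}}=\theta_\nu+\theta_{\nu^{-1}}$ for all $\nu$. By \eqref{theta} and Fourier inversion on $\FF_p^\times$, the function $t(a)=p^{m_a(h)}$ satisfies $t(a^{j^2})=t(a)$ and $t(a^j)+t(a^{-j})=t(a)+t(a^{-1})$. The claim follows, since the integer $p^x+p^y$ determines $x+y$.

(2) Let $\sigma\in\Gamma$ raise the $(p-1)$th roots of unity to the $j$th power. Compare the multiplicities of the linear characters of $\gen h$ in the equations $\eta^{\sigma^2}=\eta$ and $(\eta+\bar\eta)^\sigma=\eta+\bar\eta$.
\end{proof}

\begin{lemma}\label{count}
Let $K\leq\GL(V)$ have the eigenvalue property, where $V$ is balanced and of dimension $n\geq1$. Then $n\geq k$ and $|K|>c^n$. If $p\neq 11$, then $|K|>2c^n$. Moreover, $K$ contains at most $z$ scalar maps.
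\end{lemma}

\begin{proof}
Put $m=\lfloor n/k\rfloor<n$. The generators of $\FF_p^\times$ form $\phi(p-1)/2$ pairs $\{a,a^{-1}\}$, and for $h\in K$ the number $m_a(h)+m_{a^{-1}}(h)$ is the same for all of them. If $p\neq11$, it is therefore at most $m$. Each $v\in V^\#$ is an eigenvector for $\lambda$ of some element of $K$, and for $\lambda^{-1}$ of its inverse. So
\[
2(p^n-1)\leq\sum_{h\in K}\bigl(p^{m_\lambda(h)}+p^{m_{\lambda^{-1}}(h)}-2\bigr)\leq|K|(p^m-1).
\]
Hence $m\geq1$ and $|K|>2p^{n-m}\geq2c^n$. If $p=11$, then $\lambda^{-1}=\lambda^{3^2}$, so $m_\lambda(h)=m_{\lambda^{-1}}(h)\leq n/4$. Now $p^n-1\leq|K|(p^m-1)$ gives $m\geq1$ and $|K|>c^n$.

If the scalar $a$ lies in $K$, then $a^j\in\{a,a^{-1}\}$ for all $j$ coprime to $p-1$, because $V$ is balanced. So the order of $a$ is $1$, $2$, $3$, $4$ or $6$, and it divides $p-1$.
\end{proof}

\section{\texorpdfstring{$p$}{p}-Solvable Groups}\label{sect:psolv}

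B\"achle's proof rests on a theorem of Farias e Soares \cite[Theorem~B]{FS} about coprime actions of solvable groups. We replace it by Proposition~\ref{maxstab}, which needs no solvability and will also settle the last cases in Section~\ref{sect:prim}. We begin with fixed point free actions.

\begin{lemma}\label{fpf}
Let $U\neq0$ be an $\FF_p$-space and let $B\leq\GL(U)$ have the eigenvalue property. Assume that $\Cen_B(u)=1$ for all $u\in U^\#$. Then the Brauer character $\eta$ of $U$ has a value outside $\II$.
\end{lemma}

\begin{proof}
Let $n=\dim U$. Then $|B|$ divides $p^n-1$, and the Sylow subgroups of $B$ are cyclic or generalized quaternion \cite[V.8.15]{Hup}. Suppose that $\eta$ has values in $\II$. By Lemmas~\ref{balanced} and~\ref{count},
\begin{equation}\label{lower}
n\geq k\geq 2,\qquad |B|>2\cdot3.6^n,\qquad\text{and}\qquad|B|>6^n\ \text{ if }p\neq13.
\end{equation}

Let $x\in B$ have order $t$. All eigenvalues of $x$ have order $t$, and $\eta+\bar\eta$ is rational, so $\phi(t)\mid2n$. If $t$ is a power of a prime $r\equiv1\bmod4$, then $-1$ is a square modulo $t$. In this case $\eta$ is real, hence rational, on $\gen x$, and $\phi(t)\mid n$. If $t>1$ is a power of a prime $r\equiv3\bmod 4$, then $\phi(t)$ is twice an odd number, so $\phi(t)\mid n$ provided that $n$ is even.

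Write $|B|=2^ab$ with $b$ odd. Euler's theorem now shows that $b\mid4^n-1$, and that $b\mid2^n-1$ if $n$ is even. A Sylow $2$-subgroup has a cyclic subgroup of index at most $2$, so $2^a\leq8n$.

Let $n$ be odd. An element of $B$ with eigenvalue $\lambda$ has order $p-1$. Hence $4\nmid\phi(p-1)$, and so $p\equiv3\bmod4$. Then $p^n-1\equiv2\bmod4$ and $|B|<2\cdot4^n<6^n$, contrary to \eqref{lower}.

Let $n$ be even. For $n\geq6$ we get $|B|<8n\cdot2^n\leq2\cdot3.6^n$. For $n=4$ we get $|B|\leq32\cdot15<6^4$, so $p=13$; then $2^a\leq 16$ as $2^a\mid 13^4-1$, and $|B|\leq240$. For $n=2$ we have $k=2$, so $p=13$; then $2^a\leq 8$ and $|B|\leq24$. Each of these contradicts \eqref{lower}.
\end{proof}

\begin{proposition}\label{maxstab}
Let $(H,K,V)$ satisfy \textup{(T1)} and \textup{(T2)}. Let $C$ be maximal under inclusion among the subgroups $\Cen_K(v)$, $v\in V^\#$. Then $p$ divides $|C|$. In particular, $p$ divides $|K|$.
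\end{proposition}

\begin{proof}
Suppose that $p\nmid|C|$. Put $U=\Cen_V(C)\neq 0$, $N=\N_K(C)$ and $B=N/C$. By maximality, $\Cen_K(u)=C$ for all $u\in U^\#$. Thus $B$ acts fixed point freely on $U$, and $p\nmid|N|$. Moreover, $\N_K(\gen u)$ normalizes $\Cen_K(u)$ and so lies in $N$. Hence $B$ has the eigenvalue property on $U$. We show that the Brauer character $\eta_U$ of $U$ has values in $\II$, contradicting Lemma~\ref{fpf}.

Let $\beta\in\Irr(B)$ be Galois conjugate to a constituent of $\eta_U$, and regard it as a character of $N$. Fix $u\in U^\#$. The group $\N_K(\gen u)/C\simeq\FF_p^\times$ acts fixed point freely on $U$. So the restriction of $\beta$ to $\N_K(\gen u)$ contains $\nu\circ\mu_u$ for some faithful, and hence large, character $\nu$. By Frobenius reciprocity, $\beta^K$ is a summand of the restriction of $\theta_\nu^V$ to $K$.

By (T2), each irreducible constituent $\psi$ of $\beta^K$ thus lies under some $\chi\in\Irr(H)$ of \cut\ type. By Clifford's theorem, $\sum_{h\in H}\psi^h$ is a rational multiple of $\chi|_K$. Consequently the class function
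\[
\Phi=\frac1{|H|}\sum_{h\in H}(\beta^K)^h
\]
of $K$ has values in $\II$.

Let $\eta$ be the Brauer character of $K$ on $V$, extended by zero to the $p$-singular elements. It is $H$-invariant. Since $N$ is a $p'$-group and $C\leq\ker\beta$, we have for all $\sigma\in\Gamma$
\[
[\eta_U,\beta^\sigma]=[\eta|_N,\beta^\sigma]=[\eta,(\beta^\sigma)^K]=[\eta,\Phi^\sigma].
\]
It follows that $[\eta_U,\beta^{\sigma^2}]=[\eta_U,\beta]$ and $[\eta_U,(\beta+\bar\beta)^\sigma]=[\eta_U,\beta+\bar\beta]$. For the other $\beta\in\Irr(B)$ these equations hold too, all terms being zero. Hence $\eta_U^{\sigma^2}=\eta_U$ for all $\sigma$, and $\eta_U+\bar\eta_U$ is rational.
\end{proof}

\begin{corollary}\label{psolv}
If $p\geq11$ and $G$ is a $p$-solvable \cut\ group, then $p\nmid|G|$.
\end{corollary}

\begin{proof}
In a counterexample of least order, a minimal normal subgroup $V$ is an elementary abelian Sylow $p$-subgroup. The group $H$ of Lemma~\ref{start} then has order prime to $p$, contrary to Proposition~\ref{maxstab}.
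\end{proof}

\section{Imprimitive Groups}\label{sect:imprim}

Subgroups of \cut\ groups need not be \cut, and they can have new composition factors. We show that \cut\ triples nevertheless pass to blocks of imprimitivity. For condition (T3) we use the following result of \'A.~Seress.

\begin{theorem}[\cite{Ser}]\label{seress}
Let $X$ be a primitive permutation group of degree $m$ not containing $A_m$. Then some set of points has trivial setwise stabilizer in $X$, unless $X$ is one of $43$ explicitly listed groups of degree at most $32$.
\end{theorem}

Inspection of the list shows that a point stabilizer in one of these $43$ groups has a forbidden composition factor only in two situations: $X$ has socle $\PSL_2(p)$ and $m=p+1$, or $X=M_{11}$, $m=12$ and $p=11$.

In this section $(H,K,V)$ is a \cut\ triple and $V=W_1\oplus\dots\oplus W_m$, where $m\geq2$ and $H$ permutes the $W_i$ primitively. We write $H_i$ for the stabilizer of $W_i$ in $H$.

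\begin{lemma}\label{twoblocks}
Let $i\neq1$ and let $\nu,\nu'$ be linear characters of $\FF_p^\times$ with $\nu'\notin\{\nu,\bar\nu\}$. Then the restrictions of $\theta_\nu^{W_1}$ and $\theta_{\nu'}^{W_i}$ to $H_1\cap H_i$ have no common constituent.
\end{lemma}

\begin{proof}
By Mackey's formula it suffices to show, for $w\in W_1^\#$ and $w'\in W_i^\#$, that $\nu\circ\mu_w$ and $\nu'\circ\mu_{w'}$ differ on $\N_H(\gen w)\cap\N_H(\gen{w'})$. As $\nu(\lambda)\neq\nu'(\lambda)^{\pm1}$, it is enough to find $h\in H$ with $wh=\lambda w$ and $w'h=\lambda^{\pm1}w'$.

For $a\in\{1,\lambda\}$ choose $h_a\in K$ with $(w+aw')h_a=\lambda(w+aw')$. Then $h_a$ fixes or interchanges $W_1$ and $W_i$. If some $h_a$ fixes them, take $h=h_a$. Otherwise $wh_a=\lambda aw'$ and $w'h_a=\lambda a^{-1}w$ for both values of $a$. Then $h=h_\lambda h_1^{-1}$ satisfies $wh=\lambda w$ and $w'h=\lambda^{-1}w'$.
\end{proof}

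\begin{proposition}\label{blocks}
There is a subgroup $K_1\unlhd H_1$ such that $(H_1,K_1,W_1)$ is a \cut\ triple.
\end{proposition}

\begin{proof}
We first prove (T2). Let $\nu$ be large and let $\psi\in\Irr(H_1)$ be a constituent of $\theta_\nu^{W_1}$. The character $(\theta_\nu^{W_1})^H$ is the summand of $\theta_\nu^V$ that belongs to the lines in $W_1\cup\dots\cup W_m$. So any irreducible constituent $\chi$ of $\psi^H$ is of \cut\ type.

Let $\sigma\in\Gamma$ with $\nu^\sigma\notin\{\nu,\bar\nu\}$. Let $\tau$ be $\sigma$, or $\sigma$ followed by complex conjugation, chosen so that $\chi^\tau=\chi$. Then $\nu^\tau\notin\{\nu,\bar\nu\}$, and by Mackey's formula
\[
0\neq[\psi^H,(\psi^\tau)^H]=\sum_{g\in H_1\backslash H/H_1}\bigl[\psi|_{H_1\cap H_1^g},\ (\psi^\tau)^g|_{H_1\cap H_1^g}\bigr].
\]
Since $(\psi^\tau)^g$ is a constituent of $\theta_{\nu^\tau}^{W_1g}$, the terms with $g\notin H_1$ vanish by Lemma~\ref{twoblocks}. Hence $\psi^\tau=\psi$, and $\psi^\sigma\in\{\psi,\bar\psi\}$. Thus the stabilizer of $\{\psi,\bar\psi\}$ in $\Gamma$ contains the complement of the stabilizer of $\{\nu,\bar\nu\}$. The latter is a proper subgroup, as $\nu$ is large, so its complement generates $\Gamma$. Therefore $\psi$ is of \cut\ type.

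It remains to choose $K_1$. Let $X$ be the group induced by $H$ on $\Omega=\{W_1,\dots,W_m\}$. Let $K_0$ be the kernel of $K$ on $\Omega$ and $Y=K/K_0\unlhd X$. Both $K_0$ and $K\cap H_1$ are normal in $H_1$ and contain an element acting as $-1$.

The group $K\cap H_1$ has the eigenvalue property on $W_1$, and $(K\cap H_1)/K_0$ is normal in a point stabilizer of $X$. So we can take $K_1=K\cap H_1$, unless $Y\neq1$ and the point stabilizers of $X$ have a forbidden composition factor. Assume the latter. Then $X$ does not contain $A_m$. Its socle is not $\PSL_2(p)$, since that group would be a composition factor of $Y$. By Theorem~\ref{seress} two cases remain. In both we show that $K_0$ has the eigenvalue property on $W_1$, so that we can take $K_1=K_0$.

Suppose that some $\Delta\subseteq\Omega$ has trivial stabilizer in $X$. By transitivity we may assume that $W_1\in\Delta$. Given $w\in W_1^\#$, choose $v\in V$ with first component $w$ whose non-zero components are exactly those in $\Delta$. Take $g\in K$ with $vg=\lambda v$. Then $g$ stabilizes $\Delta$, so $g\in K_0$ and $wg=\lambda w$.

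Suppose that $X=M_{11}$, $m=12$ and $p=11$. Let $\Delta$ be a $3$-subset containing $W_1$, and choose $v$ and $g$ as before. The $5$-part $g_5$ of $g$ stabilizes $\Delta$ and multiplies $v$ by $-\lambda$, the $5$-part of $\lambda$. Elements of order $5$ in $X$ have cycle type $1^25^2$ and stabilize no $3$-subset. So $g_5\in K_0$, and its product with an element acting as $-1$ maps $w$ to $\lambda w$.
\end{proof}

\section{Primitive Groups}\label{sect:prim}

The order of a primitive linear group is controlled by the tensor factors of its generalized Fitting subgroup. We first collect estimates for these factors, in order to compare them with Lemma~\ref{count}. By the \emph{natural module} of $A_\ell$ we mean the space of vectors in $\FF_p^\ell$ with coordinate sum zero, taken modulo the constant vectors if $p\mid\ell$, or a scalar extension of it.

\begin{definition}\label{factor}
A \emph{factor} is a group $X$ with a faithful irreducible $\overline{\FF}_pX$-module $M$ of dimension $d\geq2$, of one of the following two kinds. In each case we attach a number $f$ to it.
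\begin{enumerate}[label=(\alph*)]
\item $X$ is an $r$-group for a prime $r\neq p$, and $X/\Z(X)$ is elementary abelian of order $r^{2m}$. Here $d=r^m$, and we put $f=r^{2m}|\Symp_{2m}(r)|$.
\item $X$ is quasisimple, $S=X/\Z(X)$ is not forbidden, and $M$ is not the natural module of a group $X\simeq A_\ell$ with $\ell\geq11$. We put $f=|\Aut(S)|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{estimates}
The following hold for every factor.
\begin{enumerate}
\item $f\leq18^d$, and $f\in\{24,120\}$ if $d=2$.
\item If $p\mid f$, then $d\geq7$.
\item If $p\mid f$ and $zf>c^d$, then $X$ is quasisimple and appears in Table~\ref{exceptions}.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\caption{Factors with $p\mid f$ and $zf>c^d$.}\label{exceptions}
\begin{tabular}{lllll}
\hline
$p$ & $S$ & $d$ & $f$ is less than & Property used\\ \hline\hline
$11$ & $J_1$ & $7$ & $1.8\cdot10^5$ & $M$ is orthogonal\\
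$11$ & $\Suz$ & $12$ & $9\cdot10^{11}$ & $|\Z(X)|=6$\\
$11,13$ & $\Co_1$ & $24$ & $4.2\cdot10^{18}$ & $M$ is orthogonal\\
$13$ & $\PSp_4(5)$ & $12,13$ & $9.4\cdot10^6$ & the traces generate $\FF_{13}(\sqrt5)$\\
$13$ & $\PSp_6(3)$ & $13,14$ & $9.2\cdot10^9$ & \\
$13$ & $G_2(4)$ & $12$ & $5.1\cdot10^8$ & \\
$13$ & $\Suz$ & $12$ & $9\cdot10^{11}$ & \\ \hline
\end{tabular}
\end{table}

\begin{proof}
Note first that all assertions hold if
\begin{equation}\label{generic}
d\geq7\qquad\text{and}\qquad 6f\leq3.6^d.
\end{equation}

\emph{Factors of kind} (a). Here $f<d^{2m+3}$, and $f=24$ for $d=2$, which gives (1). Let $p\mid f$, so that $p\mid r^i\pm1$ for some $i\leq m$. If $r$ is odd, then $d\geq2p-1$, so $d\geq23$ and \eqref{generic} holds. If $r=2$, then $m\geq4$, and \eqref{generic} holds for $m\geq6$. For $m=5$ we have $p\in\{11,17,31\}$ and $6f<6\cdot2^{65}<6^{32}<c^d$. For $m=4$ we have $p=17$ and $6f<6\cdot2^{44}<17^{12}=c^d$.

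\emph{The groups $S=A_\ell$ with $\ell\geq11$.} By \cite{HM}, $d\geq16$ for $\ell=11$ and $d\geq32$ for $12\leq\ell\leq14$. This gives \eqref{generic}. Let $\ell\geq15$. An irreducible $S_\ell$-module whose restriction to $A_\ell$ is neither trivial nor natural has dimension at least $\ell(\ell-5)/2$ \cite[Theorem~7 and Appendix]{Jam}. A faithful irreducible module of the double cover of $A_\ell$ has dimension at least $2^{\lfloor(\ell-3)/2\rfloor}$ \cite{KT}. In both cases it follows that $d\geq\ell(\ell-5)/4$. Thus $3.6^d\geq\ell^\ell\geq6\cdot\ell!$, and \eqref{generic} holds.

\emph{The other groups, with $d>250$.} Here \eqref{generic} is clear if $f<10^{100}$. This covers the sporadic groups and the finitely many exceptions in the bounds of V.~Landazuri and G.~Seitz \cite{LS}, see \cite[Table~5.3.A]{KL}. For the remaining Suzuki and Ree groups those bounds give $f\leq d^6$. For the other groups of Lie type, with untwisted rank $\ell$ and field parameter $q$, they give $q^\ell\leq2d+1$, while $f\leq q^{4\ell^2}$. So $f\leq(2d+1)^{4\log_2(2d+1)}$, and \eqref{generic} holds.

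\emph{The other groups, with $d\leq250$.} G.~Hiss and G.~Malle \cite{HM} list all absolutely irreducible representations of quasisimple groups of degree at most $250$ outside the defining characteristic, with their fields and indicators. We compare their entries in characteristic $p\geq11$ with the group orders in \cite{Atlas}. For $d=2$ only $S=A_5$ occurs. The largest value of $f^{1/d}$ is attained by $S=\PSU_4(3)$ and $d=6$, where $f=26127360<18^6$. No entry with $d\leq6$ has $p\mid f$. The entries with $p\mid f$ that violate \eqref{generic} are those of Table~\ref{exceptions} and the following:
\begin{align*}
p=11&\colon\quad M_{12},\ M_{22}\ (d=10),\quad \PSU_5(2)\ (d=10,11),\quad \Co_2\ (d=23);\\
p=23&\colon\quad \Co_2\ (d=23),\quad \Co_1\ (d=24).
\end{align*}
These satisfy $zf\leq c^d$. The closest case is $\PSU_5(2)$ with $d=10$, where $zf=54743040<6^{10}$.
\end{proof}

\begin{proposition}\label{notriples}
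There are no \cut\ triples.
\end{proposition}

\begin{proof}
Suppose that $(H,K,V)$ is a \cut\ triple with $n=\dim V$ minimal. We may assume that $H\leq\GL(V)$. A non-zero submodule of $V$ again gives a \cut\ triple, so $V$ is irreducible. If $V$ were imprimitive, then $H$ would permute the summands of a coarsest system of imprimitivity primitively, and Proposition~\ref{blocks} would contradict the choice of $n$. Hence $V$ is primitive, and every normal subgroup of $H$ acts homogeneously on $V$.

\medskip\noindent(i) \emph{The structure of $K$.} This step is standard. Let $A$ be maximal among the abelian normal subgroups of $H$ that lie in $K$. Then $-1\in A$, and $A$ spans a field of endomorphisms of $V$, say of order $p^e$. In particular $A$ is cyclic. Put $J=\Cen_K(A)\unlhd H$. Then $K/J$ is cyclic of order dividing $e$, and every abelian normal subgroup of $H$ inside $J$ lies in $A$.

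Suppose that $X=O_r(J)$ is non-abelian. Then $r\neq p$, and all characteristic abelian subgroups of $X$ lie in $\Z(X)=X\cap A$. So $X$ has class $2$, since otherwise the second last non-trivial term of its lower central series would be abelian and non-central. If $|X'|=r^a$ with $a\geq2$, then the $r^{a-1}$th powers would generate an abelian non-central subgroup. Thus $|X'|=r$, and the commutator map makes $X/\Z(X)$ a non-degenerate symplectic $\FF_r$-space, say of dimension $2m$. As $J$ centralizes $\Z(X)$, the order of $J/\Cen_J(X)$ divides $r^{2m}|\Symp_{2m}(r)|$.

Let $X_1,\dots,X_s$ be the non-abelian groups $O_r(J)$ together with the components of $J$, and define $f_1,\dots,f_s$ by the formulas of Definition~\ref{factor}. The generalized Fitting subgroup $E$ of $J$ is the central product of $A$ and the $X_i$, and $\Cen_J(E)=\Z(E)=A$. Since $J$ permutes the $X_i$,
\begin{equation}\label{order}
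|K|\quad\text{divides}\quad|K:J|\cdot|A|\cdot s!\cdot f_1\cdots f_s.
\end{equation}
As $E$ is homogeneous on $V$, the irreducible summands of $V\otimes\overline{\FF}_p$ under $E$ are Galois conjugate, and hence faithful. Such a summand is a tensor product of a linear character of $A$ and of faithful irreducible $X_i$-modules $M_i$. Put $d_i=\dim M_i$. Since $E$ is linear over the field spanned by $A$,
\begin{equation}\label{degree}
e\,d_1\cdots d_s\quad\text{divides}\quad n.
\end{equation}

\medskip\noindent(ii) \emph{Each $(X_i,M_i)$ is a factor.} By (T3), we only have to exclude that $X_i\simeq A_\ell$ with $\ell\geq11$ and $M_i$ is natural. Suppose this happens, and let $P$ be the natural module over $\FF_p$. The normal closure $N$ of $X_i$ in $H$ is isomorphic to $A_\ell^t$ for some $t$, and $V|_N$ is a direct sum of copies of the absolutely irreducible module $M=P^{\otimes t}$. The homomorphism $H\to\Aut(N)=S_\ell\wr S_t$ extends $M$ to an $H$-module. Hence $V\simeq M\otimes V'$ as $H$-modules, where $V'=\Hom_N(M,V)$. The element $-1\in K$ acts trivially on $M$, and so acts as $-1$ on $V'$.

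Let $y\in P$ be represented by $(1,1,-2,0,\dots,0)$. Suppose that a permutation maps $y$ to $ay$. The representing vectors have a common zero coordinate, so they are equal, and not merely equal modulo constants. Comparing the repeated non-zero entry gives $a=1$. Therefore $\mu_x$ is trivial for $x=y^{\otimes t}\in M$.

Now let $0\neq v'\in V'$ and $v=x\otimes v'$. Then $\N_H(\gen v)\leq\N_H(\gen{v'})$, and $\mu_v$ is the restriction of $\mu_{v'}$. So $K$ has the eigenvalue property on $V'$, and $(\nu\circ\mu_{v'})^H$ is a summand of $(\nu\circ\mu_v)^H$ for each $\nu$. Thus $(H,K,V')$ is a \cut\ triple, contrary to the choice of $n$.

\medskip\noindent(iii) \emph{We may assume that $p\mid f_1$.} By Lemmas~\ref{balanced} and~\ref{count},
\begin{equation}\label{basic}
|K|>c^n,\qquad e|A|\leq ep^e\leq c^{3e},\qquad\text{and}\qquad|A|\leq z\ \text{ if }e=1.
\end{equation}
By Proposition~\ref{maxstab}, $p$ divides $|K|$. It does not divide $|A|$, and by (T3) it does not divide $|K:J|$. So by \eqref{order} it suffices to show that $s<11$.

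Suppose that $s\geq11$, and put $d=d_1\cdots d_s\geq2^s$. Then $\sum_id_i\leq sd/2^{s-1}\leq d/90$ and $s!\leq2^{s^2}\leq2^{d/16}$. Lemma~\ref{estimates}(1) yields
\[
|K|\leq c^{3e}\,2^{d/16}\,18^{d/90}\leq c^{3e+d/8}\leq c^{ed}\leq c^n,
\]
a contradiction.

\medskip\noindent(iv) \emph{Reduction to Table~\ref{exceptions}.} Put $D=d_2\cdots d_s$ and $u=n/d_1$. By \eqref{degree}, $u$ is a multiple of $eD$. By \eqref{order}, $|K|\leq f_1R$, where $R=e|A|\,s!\,f_2\cdots f_s$. We claim that
\begin{equation}\label{rest}
R\leq c^{3u},\qquad\text{and}\qquad R\leq z\ \text{ if }u=1.
\end{equation}
For $D=1$ this follows from \eqref{basic}. For $D\geq2$ we have
\[
6\,s!\,f_2\cdots f_s\leq46^D<c^{3D}.
\]
Indeed, for $D=2$ the left side is at most $1440$. For $D\geq3$ we use $f_2\cdots f_s\leq18^{d_2+\dots+d_s}\leq18^D$, and $6\,s!\leq2.5^D$, which follows from $2^{s-1}\leq D$. So $R\leq c^{3D}$ if $e=1$, and $R\leq c^{3e+3D}\leq c^{3eD}$ if $e\geq2$. This proves \eqref{rest}.

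Since $|K|>c^{d_1u}$ and $d_1\geq7$, we obtain
\[
zf_1>c^{d_1}\ \text{ if }u=1,\qquad\qquad f_1>c^{(d_1-3)u}\geq c^{d_1}\ \text{ if }u\geq2.
\]
By Lemma~\ref{estimates}(3), $L=X_1$ is quasisimple and $S=L/\Z(L)$ appears in Table~\ref{exceptions}. For $u\geq2$, the only entry with $f_1>c^{(d_1-3)u}$ is $S=\Suz$ with $p=13$ and $u=2$. In all other cases $u=1$. Then $e=s=1$, the group $A$ consists of scalars, and $V$ is an absolutely irreducible $\FF_pL$-module.

\medskip\noindent(v) \emph{The first four rows of the table.} Here $u=1$. The case $S=\Suz$, $p=11$ is impossible because $\FF_{11}^\times$ has no element of order $6$. The case $S=\PSp_4(5)$ is impossible because $5$ is not a square modulo $13$.

The groups $J_1$ and $\Co_1$ have no outer automorphisms, so in these cases $K=AL$. The group $L$ preserves a non-degenerate quadratic form on $V$. Let $v$ be a non-singular vector. An element of $L$ that fixes $\gen v$ maps $v$ to $\pm v$. So $\mu_v(\N_K(\gen v))\subseteq A$, and $|A|\leq6<p-1$. This contradicts (T1).

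\medskip\noindent(vi) \emph{The last three rows of the table.} Now $p=13$, $u\leq2$, and $S$ is $\PSp_6(3)$, $G_2(4)$ or $\Suz$. As $D\leq2$, no other $X_i$ is isomorphic to $L$, so $L\unlhd K$. By \eqref{order} and Lemma~\ref{estimates}(1), $13\nmid|K:L|$. We take the following facts on classes and subgroups from \cite{Atlas}.

Some $x\in L$ of order $5$ fixes a non-zero vector. For $G_2(4)$ and $\Suz$ this holds because the Sylow $5$-subgroups are not cyclic. For $\PSp_6(3)$ it holds because the elements of order $5$ are rational and $4\nmid d_1$. Choose a maximal member $C$ of $\{\Cen_K(v)\colon v\in V^\#\}$ with $x\in C$. By Proposition~\ref{maxstab}, $13$ divides $|C|$. Hence $65$ divides $|C\cap L|$.

The groups $\PSp_6(3)$, $\PSU_3(4)$ and $\PSL_2(25)$ have no proper subgroup of order divisible by $65$. The maximal subgroups of order divisible by $65$ are $\PSU_3(4){:}2$ in $G_2(4)$, and $G_2(4)$ and $\PSL_2(25)$ in $\Suz$. So either $L\leq C$, or $d_1=12$ and $C\cap L$ contains a perfect central extension of $G_2(4)$, $\PSU_3(4)$ or $\PSL_2(25)$. Such an extension has no non-trivial irreducible module of dimension less than $12$ in characteristic $13$ \cite{HM}. In all cases $C\cap L$ is therefore irreducible on $M_1$.

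But as an $L$-module, $V\otimes\overline{\FF}_p$ is a direct sum of Galois conjugates of $M_1$. Hence $C$ fixes no non-zero vector, which is the final contradiction.
\end{proof}

From Trefethen's list of composition factors we only need the following consequence.

\begin{theorem}[{\cite[Theorem~1.1]{Tre}}]\label{trefethen}
No composition factor of a \cut\ group is a simple group of Lie type in characteristic $p\geq11$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $p\geq11$ and suppose that $G$ is a \cut\ group of least order with a composition factor $C_p$. Let $V$ be a minimal normal subgroup. The \cut\ group $G/V$ has no composition factor $C_p$, so $V$ is an elementary abelian $p$-group. The triple $(H,H,V)$ of Lemma~\ref{start} satisfies (T1) and (T2). By Theorem~\ref{trefethen} it also satisfies (T3). This contradicts Proposition~\ref{notriples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
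Otherwise $H$ has the eigenvalue property on $V$. Let the second factor of the \cut\ group $H\times C_2$ act as $-1$. By Theorems~\ref{main} and~\ref{trefethen}, $(H\times C_2,H\times C_2,V)$ is a \cut\ triple, contrary to Proposition~\ref{notriples}.
\end{proof}

For prime spectra, Theorem~\ref{main} reads as follows.

\begin{corollary}
Let $G$ be a \cut\ group with non-abelian composition factors $T_1,\dots,T_r$. Then
\[
\pi(G)\subseteq\{2,3,5,7\}\cup\pi(T_1)\cup\dots\cup\pi(T_r),
\]
and $\pi(N)\subseteq\{2,3,5,7\}$ for every solvable normal subgroup $N$ of $G$.
\end{corollary}

\begin{remark}
Theorem~\ref{main} does not extend to the semi-rational groups of \cite{CD}, as the Frobenius groups $C_{13}\rtimes C_6$ and $C_{11}^2\rtimes\SL_2(5)$ show. Since $11$ does not divide the order of a solvable semi-rational group \cite{CD}, the second example also shows that new abelian composition factors appear in that class once solvability is dropped. We do not settle whether $17$ can divide the order of a solvable semi-rational group.
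\end{remark}

\begin{thebibliography}{GLX26}

\bibitem[Atl85]{Atlas} J.H.~Conway, R.T.~Curtis, S.P.~Norton, R.A.~Parker and R.A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[B\"ac18]{Bac} A.~B\"achle, \emph{Integral group rings of solvable groups with trivial central units}, Forum Math. \textbf{30} (2018), 845--855.

\bibitem[BMP17]{BMP} G.K.~Bakshi, S.~Maheshwary and I.B.S.~Passi, \emph{Integral group rings with all central units trivial}, J. Pure Appl. Algebra \textbf{221} (2017), 1955--1965.

\bibitem[CD10]{CD} D.~Chillag and S.~Dolfi, \emph{Semi-rational solvable groups}, J. Group Theory \textbf{13} (2010), 535--548.

\bibitem[Far86]{FS} E.~Farias e Soares, \emph{Big primes and character values for solvable groups}, J. Algebra \textbf{100} (1986), 305--324.

\bibitem[FS89]{FeSe} W.~Feit and G.M.~Seitz, \emph{On finite rational groups and related topics}, Illinois J. Math. \textbf{33} (1989), 103--131.

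\bibitem[Gow76]{Gow} R.~Gow, \emph{Groups whose characters are rational-valued}, J. Algebra \textbf{40} (1976), 280--299.

\bibitem[GLX26]{GLX} J.~Guo, Y.~Liu and H.~Xiong, \emph{Abelian composition factors of finite rational groups}, arXiv:2610.09368 (2026).

\bibitem[HM01]{HM} G.~Hiss and G.~Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. \textbf{4} (2001), 22--63; corrigenda, ibid. \textbf{5} (2002), 95--126.

\bibitem[Hup67]{Hup} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[Isa76]{Isa} I.M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Jam83]{Jam} G.D.~James, \emph{On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. \textbf{94} (1983), 417--424.

\bibitem[KL90]{KL} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

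\bibitem[KT04]{KT} A.S.~Kleshchev and P.H.~Tiep, \emph{On restrictions of modular spin representations of symmetric and alternating groups}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1971--1999.

\bibitem[LS74]{LS} V.~Landazuri and G.M.~Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem[Mah18]{Mah} S.~Maheshwary, \emph{Integral group rings with all central units trivial: solvable groups}, Indian J. Pure Appl. Math. \textbf{49} (2018), 169--175.

\bibitem[Mor22]{Mor} A.~Moret\'o, \emph{Fields of values of cut groups and $k$-rational groups}, J. Algebra \textbf{591} (2022), 111--116.

\bibitem[RS90]{RS} J.~Ritter and S.K.~Sehgal, \emph{Integral group rings with trivial central units}, Proc. Amer. Math. Soc. \textbf{108} (1990), 327--329.

\bibitem[Ser97]{Ser} \'A.~Seress, \emph{Primitive groups with no regular orbits on the set of subsets}, Bull. London Math. Soc. \textbf{29} (1997), 697--704.

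\bibitem[Tho08]{Tho} J.G.~Thompson, \emph{Composition factors of rational finite groups}, J. Algebra \textbf{319} (2008), 558--594.

\bibitem[Tre19]{Tre} S.~Trefethen, \emph{Non-abelian composition factors of finite groups with the CUT-property}, J. Algebra \textbf{522} (2019), 236--242.

\end{thebibliography}

\end{document}
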